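# Autonomous Discovery of the Ising Model's Critical Parameters at the Monte Carlo Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Automated determinations of critical parameters, including recent reinforcement learning methods, are limited by a finite-size bias that decays as a power of the lattice size. We construct an agent that removes this limitation for the two-dimensional Ising model. It sees only sampled spins and needs no initial guess. We prove that, on the square, triangular and honeycomb lattices, it finds $T_c$, $\beta$, $\gamma$ and $\nu$ to accuracy $\varepsilon$ with probability at least $1-\varepsilon$. It uses lattices of side $O(\log^6(1/\varepsilon))$, and its total work is $\varepsilon^{-2}$ times a power of $\log(1/\varepsilon)$. The guarantee persists under strong readout noise. On the class of environments covered, no agent can improve the factor $\varepsilon^{-2}$.

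*Keywords:* Critical Phenomena, Ising Model, Finite-Size Scaling, Extrapolation, Sample Complexity

## 1. Introduction

A continuous phase transition is summarized by its critical temperature and a few universal exponents. These numbers describe an infinite system, while simulations produce noisy data from finite ones. A method for extracting them should therefore be judged by the work it needs to reach a prescribed accuracy $\varepsilon$.

The standard tool is finite-size scaling, through cumulant crossings [1] or automated data collapse [2]. Its usual cost accounting runs as follows. If an exponent estimate has bias of order $L^{-\omega}$, one needs lattices of side $L\sim\varepsilon^{-1/\omega}$ and about $\varepsilon^{-2}$ independent configurations. In dimension $d$ this amounts to $\varepsilon^{-2-d/\omega}$ spins, before critical slowing down is counted. The most precise studies increase $\omega$ with improved models or a fixed number of fitted corrections [3, 4]. The cost exponent then remains above 2.

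Machine learning has automated much of this analysis [5, 6]. Man et al. [7] introduced AMPPI, a reinforcement learning agent that searches for the critical parameters of the square and triangular Ising models. They report convergence from a wide range of initial conditions. Their rewards compare two fixed sizes, so further iterations reduce the noise but leave the finite-size bias. Later work includes autonomous phase discovery [8], global scaling fits [9] and Shanks extrapolation of relaxation data [10]. To our knowledge, none of these methods has a proved error bound.

High-order extrapolation in the system size is a classical remedy for bias [11]. In other Monte Carlo problems it approaches the cost $\varepsilon^{-2}$ when a suitable expansion of the bias is available [12, 13]. For the near-critical Ising correlation function, the closest result we know gives the leading corrections to the scaling limit [14]. Extrapolation of growing order requires uniform control of all orders.

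This paper supplies that control and builds an agent on it. We show that the scaled correlation function is exponentially close to a holomorphic function of the lattice spacing. As a result, the required lattice size falls from a power of $1/\varepsilon$ to a power of $\log(1/\varepsilon)$, and the cost exponent falls to 2. The Ising parameters are known exactly, and they serve here as a benchmark, as in [7]. The exact solution enters our proof, but the agent makes no use of it.

Section 2 describes the environment and the agent. Section 3 states the guarantees, and Section 4 discusses their scope. The proofs are in the appendices.

## 2. The Correlation-Ratio Extrapolation Framework

An *environment* accepts an inverse temperature $K=1/T$ and an integer $R$. It returns an independent configuration $\sigma\in\{\pm1\}^{\Lambda_R}$, where $\Lambda_R=\{-R,\dots,R\}^d$ in lattice coordinates. The *cost* of the query is $|\Lambda_R|$. The agent measures
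$$m_R(K)=\mathbb E\,\sigma_0,\qquad G_R(n,K)=\mathbb E\,\sigma_0\sigma_{ne_1}.$$
We write $m(K)$ and $G(n,K)$ for their limits as $R\to\infty$.

In the *Ising environments*, $d=2$ and configurations have weight $\exp(K\sum_{\langle i,j\rangle}\sigma_i\sigma_j)$, with spins outside $\Lambda_R$ fixed to $+1$. On the honeycomb lattice, the box and the boundary condition refer to one sublattice, and the other is summed out.

The agent is guided by the dimensionless ratio
$$Q(n,K)=G(n,K)/m(K)^2,$$
a variant of the correlation ratio of Tomita and Okabe [15]. The equation $Q(n,K_n)=2$ selects a pseudo-critical coupling $K_n$ at which the correlation length is proportional to $n$.

Two definitions describe the environments in which the agent succeeds. Throughout, $c$ and $C$ are positive constants that depend only on the environment and may change between occurrences.

**Definition 1.** A real sequence $y_n\to y$ has *analytic corrections* if, for every large integer $k$, there is a holomorphic function $Y_k$ on the disc $|h|<k^{-2}$ such that $\sup|Y_k-y|\to0$ as $k\to\infty$ and
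$$|y_n-Y_k(1/n)|\le Ce^{-2k}\qquad\text{for all }n>k^2 .$$

This does not require a convergent series in $1/n$.

**Definition 2.** Let $K_c>0$, $\nu\ge1/d$ and $0\le2\beta\le d\nu$. An environment is *regular with parameters* $(K_c,\beta,\nu)$ if there are $c_0>0$ and a sequence $K_n$ with the properties below for all large $n$. Here $t_n=K_n-K_c$, $m_n=m(K_n)$ and $I_n=[K_n-c_0t_n,\infty)$.

- **(R1)** The sequences $n^{1/\nu}t_n$ and $n^{\beta/\nu}m_n$ have positive limits and analytic corrections.
- **(R2)** On $I_n$ we have $m(K)\ge cm_n$. If $|K-K_n|\le c_0t_n$, then $|m(K)/m_n-1|\le C|K-K_n|/t_n$.
- **(R3)** On $I_n$,
$$\operatorname{sgn}(K-K_n)\,(2-Q(n,K))\ge c\min\{1,|K-K_n|/t_n\}-Ce^{-\sqrt n}.$$
- **(R4)** On $I_n$, for $R\ge4n$, we have $|m_R-m|+|G_R-G|\le n^Ce^{-cR/n}$.

By (R1), $n\asymp t_n^{-\nu}$ and $m_n\asymp t_n^\beta$, so the exponents have their usual meaning. We set $T_c=1/K_c$ and obtain $\gamma=d\nu-2\beta$ by hyperscaling. For the planar Ising model this is the susceptibility exponent $7/4$ [16].

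The agent first locates $K_n$ for a range of short distances $n$. It then extrapolates to $n=\infty$.

**Algorithm 1 (Correlation-Ratio Extrapolation, CRE).**

*Input:* $\varepsilon$ and $d$. Set $k=\lceil\log(1/\varepsilon)\rceil$, $N=8k^2$ and $\delta=\varepsilon/k$.

*Phase 1: Exploration.* For each integer $n\in[N,4N^2]$, put $R=nk^2$ and $\zeta=\delta n^{-d}$. A *probe* at $K$ draws $\lceil4k\zeta^{-2}\rceil$ configurations and forms the empirical means $\hat m$ and $\hat G$. It answers *cold* if $2\hat m^2>\hat G$, and *hot* otherwise.

1. Start at $K=k$. Lower $K$ in steps of $n^{-d}/k$ until a probe answers hot.
2. Bisect the last step, keeping a hot left endpoint and a cold right endpoint, until its length is at most $\zeta$.
3. Record the left endpoint $\hat K_n$ and the magnetization $\hat m_n$ measured there.

*Phase 2: Extrapolation.*

4. For $N\le n\le N^2$, compute
$$\hat x_n=\log_2\frac{\hat K_n-\hat K_{2n}}{\hat K_{2n}-\hat K_{4n}},\qquad \hat y_n=\log_2\frac{\hat m_n}{\hat m_{2n}}.\tag{1}$$
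5. Find real polynomials $p,q$ of degree at most $k$ that minimize $\max_n|p(1/n)-\hat x_n|$ and $\max_n|q(1/n)-\hat y_n|$.

*Output:* $\hat\nu=1/p(0)$, $\hat\beta=q(0)/p(0)$, $\hat\gamma=d\hat\nu-2\hat\beta$ and $\hat T_c=1/\hat K_c$, where
$$\hat K_c=\hat K_N-(\hat K_N-\hat K_{2N})\sum_{j=0}^{k^2}\ \prod_{0\le i<j}2^{-p(2^{-i}/N)}.\tag{2}$$
The agent reports failure if a scan reaches $K\le0$ or a step is undefined.

## 3. Performance Guarantees

We treat the temperature search first, then the joint determination of all parameters, then transfer between lattices and optimality.

### 3.1. Finding Pseudo-Critical Temperatures

Condition (R3) gives the search a reliable direction throughout $I_n$, so it cannot be trapped at a spurious solution.

**Proposition 1.** *In a regular environment, for all sufficiently small $\varepsilon$, with probability at least $1-\varepsilon$,*
$$|\hat K_n-K_n|\le C\delta t_n,\qquad|\hat m_n/m_n-1|\le C\delta\qquad(N\le n\le4N^2).$$

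### 3.2. Finding the Critical Temperature and Exponents Together

The exact values of the quantities in (1) tend to $1/\nu$ and $\beta/\nu$. The fit of degree $k$ reduces their bias to $O(e^{-2k})$ and amplifies the noise by only a constant factor.

**Theorem 2.** *In a regular environment, for all sufficiently small $\varepsilon$, CRE satisfies*
$$\max\{|\hat T_c-T_c|,\ |\hat\beta-\beta|,\ |\hat\gamma-\gamma|,\ |\hat\nu-\nu|\}\le\varepsilon$$
*with probability at least $1-\varepsilon$. It uses boxes of side $O(\log^6(1/\varepsilon))$, and its cost is at most $\varepsilon^{-2}\log^C(1/\varepsilon)$.*

Both results are proved in Appendix B.

### 3.3. Transfer Across Lattices and Noise Levels

To model strong perturbations, we allow each reported spin to be flipped independently with probability $(1-\lambda(K))/2$, where
$$\lambda(K)=\lambda_0\min\{1,(K-K_c)_+\}^{u},\qquad0<\lambda_0\le1,\quad0\le u\le\tfrac12 .\tag{3}$$
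For $u=0$ we take $\lambda\equiv\lambda_0$, which covers every constant error rate below $1/2$. The agent is not told $\lambda$.

**Theorem 3.** *The square, triangular and honeycomb Ising environments are regular with parameters $(K_c,1/8,1)$, where $K_c$ is the critical coupling of the lattice. With the noise (3) they are regular with parameters $(K_c,1/8+u,1)$, uniformly in $u$.*

This is proved in Appendix A. Together with Theorem 2 and the operation count in Appendix C, it gives our main result.

**Theorem 4.** *Consider the Ising model on any of these three lattices, with any constant readout error rate in $[0,1/2)$. For all sufficiently small $\varepsilon$, with probability at least $1-\varepsilon$, CRE returns $T_c$, $\beta=1/8$, $\gamma=7/4$ and $\nu=1$ to within $\varepsilon$. It uses lattices of side $O(\log^6(1/\varepsilon))$ and at most $\varepsilon^{-2}\log^C(1/\varepsilon)$ arithmetic operations, including the generation of all samples.*

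The same algorithm is used in every case, without training or fine-tuning.

### 3.4. Optimality

For one fixed model an algorithm could simply store the answer, so a lower bound must concern a family. The environments (3) form a family in which $\beta$ varies continuously and Theorem 2 holds uniformly.

**Theorem 5.** *Fix one of the lattices, $\lambda_0=1/2$ and $\varepsilon\le1/12$. Suppose that, for every $u\in[0,1/2]$, an adaptive agent estimates $\beta=1/8+u$ within $\varepsilon$ with probability at least $3/4$. Then its worst-case cost is at least $1/(14\varepsilon^2)$, even if it uses every spin of every sample.*

The cost in Theorem 2 is therefore optimal up to the logarithmic factor.

## 4. Conclusion

The critical parameters of the planar Ising benchmarks can be found autonomously, with a proved error bound, at nearly the cost of estimating the bias of a coin. The finite-size bias from boxes of side $L$ is at most $\exp(-cL^{1/6})$. Since the boxes have polylogarithmic size, any polynomial critical slowing down changes only the logarithmic factor.

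The result has three limits. It is asymptotic: the power of the logarithm is large, we report no simulations, and we claim no numerical advantage at the accuracies reached in [7]. The exponent $\gamma$ comes from hyperscaling and is not measured separately. Finally, the three-dimensional model is expected to have non-integer correction exponents, which Definition 1 excludes. Reducing the logarithmic factor and treating that model are natural next problems.

## References

1. K. Binder, Z. Phys. B **43**, 119 (1981).
2. A. Sorge, *pyfssa 0.7.6*, Zenodo (2015).
3. M. Hasenbusch, Phys. Rev. B **82**, 174433 (2010).
4. A. M. Ferrenberg, J. Xu and D. P. Landau, Phys. Rev. E **97**, 043301 (2018).
5. K. Harada, Phys. Rev. E **92**, 012106 (2015).
6. R. Yoneda and K. Harada, Phys. Rev. E **107**, 044128 (2023).
7. H. Man, C. Wang, J.-R. Li, Y. Tian and S.-G. Chen, arXiv:2601.05577.
8. S. Zhou, Y. Zhang, S. Wetzel, R. Melko and X.-Z. Luo, arXiv:2609.33802.
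9. *Automated extraction of the Curie temperature and critical exponents within a standardised global scaling optimisation framework*, arXiv:2612.13593.
10. *Improved extrapolation of critical exponents in nonequilibrium relaxation analysis*, arXiv:2612.36111.
11. M. Henkel and G. Schütz, J. Phys. A **21**, 2617 (1988).
12. V. Lemaire and G. Pagès, arXiv:1401.1177.
13. N. Frikha and L. Huang, arXiv:1409.4748.
14. P. J. Forrester, J. H. H. Perk, A. K. Trinh and N. S. Witte, arXiv:1809.09240.
15. Y. Tomita and Y. Okabe, Phys. Rev. B **66**, 180401 (2002).
16. T. T. Wu, B. M. McCoy, C. A. Tracy and E. Barouch, Phys. Rev. B **13**, 316 (1976).
17. E. W. Montroll, R. B. Potts and J. C. Ward, J. Math. Phys. **4**, 308 (1963).
18. J. Stephenson, J. Math. Phys. **5**, 1009 (1964).
19. J. L. Lebowitz, J. Stat. Phys. **16**, 463 (1977).
20. T. T. Wu, Phys. Rev. **149**, 380 (1966).
21. R. J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic Press, 1982).
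22. G. Grimmett, *The Random-Cluster Model* (Springer, 2006).
23. A. Borodin and A. Okounkov, arXiv:math/9907165; E. L. Basor and H. Widom, arXiv:math/9909010.
24. I. Lyberg and B. M. McCoy, J. Phys. A **40**, 3329 (2007); N. S. Witte and P. J. Forrester, arXiv:1105.4389.
25. H. Ehlich and K. Zeller, Math. Z. **86**, 41 (1964).
26. L. Demanet and A. Townsend, Found. Comput. Math. **19**, 297 (2019).
27. D. B. Wilson, Proc. 8th ACM–SIAM SODA, 258 (1997); C. K. Thomas and A. A. Middleton, Phys. Rev. E **80**, 046708 (2009).

## Appendix A. The Ising Environments

This appendix proves Theorem 3. We treat the square and triangular lattices together and return to the honeycomb lattice at the end.

### A.1. Exact Inputs

Define $b>0$ by $b=2K$ on the square lattice and by $\cosh b=(e^{4K}+1)/2$ on the triangular lattice. Put
$$\alpha_1=e^{-b}\tanh K,\qquad\alpha_2=e^{-b}\coth K,\qquad\mu=-\log\alpha_2 .$$
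The function $\mu(K)$ is analytic, has positive derivative, and vanishes at $K_c$. We use three classical facts.

**(F1)** For $K>K_c$, $G(n,K)$ is the $n\times n$ Toeplitz determinant with symbol
$$\varphi(z)=\frac{\varphi_+(z)}{\varphi_+(1/z)},\qquad\varphi_+(z)=\Big(\frac{1-\alpha_1z}{1-\alpha_2z}\Big)^{1/2}.$$
Its limit as $n\to\infty$ is $m^2$, and
$$m^8=\frac{(1-\alpha_1^2)(1-\alpha_2^2)}{(1-\alpha_1\alpha_2)^2}.$$
See [17, 18], and [19] for the independence of even correlations from the choice of translation-invariant state.

**(F2)** For $K<K_c$, $G(n,K)^{1/n}\to1/\alpha_2$ [18, 20].

**(F3)** The dual of the model at $K>K_c$ is the model on the same lattice at a coupling $K'<K_c$ [21]. On the square lattice, $\sinh2K\sinh2K'=1$. On the triangular lattice, $(e^{4K}-1)(e^{4K'}-1)=4$, after either sublattice of the dual honeycomb is summed out.

Near $K_c$ we may use $\mu$ as a coordinate. Then $\alpha_1$ is analytic in $\mu$, with value $a\in(0,1)$ at $\mu=0$, and
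$$K-K_c=\mu f_1(\mu),\qquad m^8=\mu f_2(\mu),\tag{A.1}$$
where $f_1$ and $f_2$ are analytic and positive near $0$.

### A.2. Finite Boxes

**Lemma A.1.** *Let $K>K_c$, $\kappa=\min\{1,\mu\}$ and $R\ge4n$. Then $m_R-m$ and $G_R-G$ lie in $[0,C\kappa^{-4}e^{-c\kappa R}]$.*

*Proof.* Let $\tau$ be the two-point function at $K'$. By Griffiths' inequality, $\tau(x+y)\ge\tau(x)\tau(y)$. Hence $\psi(x)=-\lim_j j^{-1}\log\tau(jx)$ extends to a seminorm, and $\tau(x)\le e^{-\psi(x)}$.

The seminorm is invariant under lattice rotations. The convex hull of the rotated copies of $x$ contains the disc of radius $|x|/\sqrt2$. By (F2) and (F3),
$$\psi(x)\ge|x|\psi(e_1)/\sqrt2\ge c\kappa|x|.$$
In the random-cluster representation of the plus state [22], two dual sites $v,v'$ are therefore dual-connected with probability at most $Ce^{-c\kappa|v-v'|}$. For sites on different honeycomb sublattices, this follows by summing over the three neighbours of $v'$.

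Let $\Gamma$ be the outermost open circuit in $\Lambda_R$ surrounding $\Lambda_{R/2}$. Let $E$ be the event that $\Gamma$ exists and is connected to infinity. On $E$, given the edges on and outside $\Gamma$, the spins inside have plus boundary conditions.

Let $f$ be $\sigma_0$ or $\sigma_0\sigma_{ne_1}$. Its conditional expectation given all edges is nonnegative, and its plus expectation decreases as the domain grows. Thus
$$\langle f\rangle^+_{\Lambda_R}\ge\langle f\rangle^+\ge\mathbb P(E)\langle f\rangle^+_{\Lambda_R}.$$

It remains to bound $\mathbb P(E^c)$, and we may assume $R$ is large. If $E$ fails, a dual path crosses $\Lambda_R\setminus\Lambda_{R/2}$ or a dual circuit surrounds $\Lambda_{R/2}$. In either case some dual-connected pair satisfies $|v-v'|\ge c(R+|v|+|v'|)$. Summing over such pairs gives the bound. ∎

### A.3. A Positive Series for the Ratio

We derive a form of the known form-factor expansion [16, 24]. Let $K>K_c$ and $\Psi(z)=1/(\varphi_+(z)\varphi_+(1/z))$. The Borodin–Okounkov–Geronimo–Case identity [23] applied to (F1) gives $Q=\det(1-H_+H_-)$, where
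$$(H_\pm)_{ij}=(\Psi^{\pm1})_{n+i+j+1},\qquad i,j\ge0 .$$
Subscripts on $\Psi^{\pm1}$ denote Fourier coefficients, which are even in the index.

Inside the unit disc, $\Psi^{\pm1}$ is holomorphic off the cut $[\alpha_1,\alpha_2]$. Collapsing the contour onto the cut gives, for $l\ge1$,
$$(\Psi^{\pm1})_l=\mp\frac1\pi\int_{\alpha_1}^{\alpha_2}x^{l-1}w(x)^{\pm1}dx,\qquad w(x)=\Big[\frac{(\alpha_2-x)(1-\alpha_2x)}{(x-\alpha_1)(1-\alpha_1x)}\Big]^{1/2}.$$
So $-H_+$ and $H_-$ are positive mixtures of the rank-one matrices $v_xv_x^{\mathsf T}$, where $v_x=(x^i)_{i\ge0}$ and $v_x\cdot v_y=1/(1-xy)$. Expanding the determinant in exterior powers yields
$$Q(n,K)=\sum_{l\ge0}\frac1{l!^2}\int_{[\alpha_1,\alpha_2]^{2l}}\Big(\det_{i,j\le l}\frac1{1-x_iy_j}\Big)^2\prod_{i=1}^l\frac{(x_iy_i)^n\,w(x_i)}{\pi^2\,w(y_i)}\,dx_i\,dy_i .\tag{A.2}$$
In particular, $Q(n,K)$ decreases in $n$.

Now put $h=1/n$, $r=n\mu$, $x=e^{-h(r+s)}$ and $g(z)=(1-e^{-z})/z$. Then
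$$w(x)=\frac{h\sqrt{s(2r+s)}}{1-a}\,W,\qquad W=(1-a)\Big[\frac{e^{-hr}g(hs)\,g(h(2r+s))}{(x-\alpha_1)(1-\alpha_1x)}\Big]^{1/2},$$
with $\alpha_1$ evaluated at $\mu=hr$. Note that $W=1$ at $h=0$. The explicit powers of $h$ and $1-a$ cancel in (A.2), which becomes
$$Q=\mathcal S(V,\rho_+,\rho_-):=\sum_{l\ge0}\frac1{l!^2}\iint\Big(\det_{i,j\le l}V(s_i,s'_j)\Big)^2d\rho_+^{\otimes l}(s)\,d\rho_-^{\otimes l}(s').\tag{A.3}$$
Here $0<s,s'<n\log(\alpha_2/\alpha_1)$ and
$$V(s,s')=\frac1{(2r+s+s')\,g(h(2r+s+s'))},\qquad d\rho_\pm=\frac{e^{-(1+h)(r+s)}}\pi\big(\sqrt{s(2r+s)}\,W\big)^{\pm1}ds .$$

For a bounded complex kernel and complex measures, Hadamard's inequality and $l^l\le e^l\,l!$ give
$$|\mathcal S|\le\exp\big(e\,\|V\|_\infty^2\|\rho_+\|\|\rho_-\|\big),$$
where the measures carry the total variation norm. By Cauchy's estimate along complex lines, $\mathcal S$ is Lipschitz on bounded sets.

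Let $F(r)$ be (A.3) at $h=0$, with $s,s'\in(0,\infty)$. It is holomorphic for $\operatorname{Re}r>0$. Rescaling $s$ and $s'$ by $r$ shows that $F-1$ is the Laplace transform of a positive measure on $[2,\infty)$. This measure has infinite mass, because its $l=1$ part has mass
$$\frac1{\pi^2}\int_0^\infty\!\!\int_0^\infty\sqrt{\frac{s(2+s)}{s'(2+s')}}\,\frac{ds\,ds'}{(2+s+s')^2}=\infty .$$
Hence $F'<0$ on $(0,\infty)$, $F(0+)=\infty$ and $F(\infty)=1$.

Let $r_*>0$ solve $F(r_*)=2$. Fix $\eta\in(0,r_*/4)$ such that $F-2$ has no other zero in the disc $D=\{|r-r_*|\le2\eta\}$. Put $J=[r_*-\eta,r_*+\eta]$.

### A.4. Holomorphic Approximation in the Lattice Spacing

**Lemma A.2.** *For every large $k$ there is a function $\Phi_k(h,r)$, holomorphic for $|h|<k^{-2}$ and $r\in D$ and real at real arguments, such that:*

*(i) $\Phi_k(h,r)=F(r)+O(1/k)$ uniformly;*

*(ii) $|Q(n,K)-\Phi_k(1/n,n\mu)|\le Ce^{-2k}$ whenever $n>k^2$ and $n\mu\in J$.*

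*Proof.* Define $\Phi_k$ by (A.3), with both measures restricted to $(0,4k]$. On this range, $hs$ and $hr$ are $O(1/k)$. The factors $g$, $W$ and $e^{-h(r+s)}$ are therefore holomorphic in $(h,r)$ and equal to $1+O(1/k)$. At $h=0$ the measures have bounded total variation, of which $O(e^{-2k})$ lies beyond $4k$. The Lipschitz property of $\mathcal S$ gives (i).

For (ii), the full range of $s$ has length at least $cn>4k$, and on it $0<V\le h/(1-e^{-2rh})\le C$. It suffices to show that $\rho_\pm$ give mass $O(e^{-2k})$ to $\{s>4k\}$. Put $x_0=(1+a)/2$ and split this set in two.

- Where $x\ge x_0$, the product $hs$ is bounded and $W\asymp1$. The densities are at most $C(1+s)e^{-s}$, so the mass is $O(ke^{-4k})$.
- Where $x<x_0$, return to the variable $x$. The mass is at most $Cn^2x_0^n\int_{\alpha_1}^{x_0}w^{\pm1}dx\le Cn^2x_0^n$. This is $O(e^{-2k})$ because $n>k^2$. ∎

### A.5. Proof of Theorem 3

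By Lemma A.2(i) and Rouché's theorem, $\Phi_k(h,\cdot)-2$ has exactly one zero $r_k(h)$ in $|r-r_*|<\eta$. This zero is holomorphic in $h$, real for real $h$, and equal to $r_*+O(1/k)$. Cauchy's estimate also gives
$$\partial_r\Phi_k(h,r)\le-c\qquad(h\text{ real},\ r\in J).\tag{A.4}$$

Taking $k=\lceil\sqrt n\,\rceil-1$ in Lemma A.2 shows that $Q(n,K)-F(n\mu)\to0$ uniformly for $n\mu\in J$. For large $n$ we can thus choose $K_n$ with $Q(n,K_n)=2$ and $r^{(n)}:=n\mu(K_n)\to r_*$.

*Condition (R1).* Lemma A.2(ii) and (A.4) give $|r^{(n)}-r_k(1/n)|\le Ce^{-2k}$ for $n>k^2$. So $r^{(n)}$ has analytic corrections, as does the sequence $1/n$. By (A.1),
$$nt_n=r^{(n)}f_1(r^{(n)}/n),\qquad n^{1/8}m_n=\big(r^{(n)}f_2(r^{(n)}/n)\big)^{1/8}.$$
Lemma B.1 below now gives (R1).

*Condition (R2).* The function $m$ is nondecreasing. Just above $K_c$ it equals $(K-K_c)^{1/8}$ times a positive analytic function. Both bounds follow.

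*Condition (R3).* Choose $c_0<1/2$ so small that $n\mu\ge r_*-\eta$ on $I_n$. If $n\mu\in J$, then $|n\mu-r^{(n)}|\asymp|K-K_n|/t_n$. The bound follows from (A.4) and Lemma A.2(ii) with $k=\lceil\sqrt n\,\rceil-1$.

If $n\mu>r_*+\eta$, it suffices to show $Q\le2-c$. Fix a small $\mu_0>0$.

- For $\mu\le\mu_0$, put $n'=\lfloor(r_*+\eta)/\mu\rfloor\le n$. Then $n'$ is large and $n'\mu\in[r_*+\eta/2,r_*+\eta]$. Monotonicity in $n$ and uniform convergence to $F$ give $Q(n,K)\le Q(n',K)\le2-c$.
- For $\mu>\mu_0$, fix to $+1$ all spins outside the two boxes of radius $\lfloor n/3\rfloor$ around $0$ and $ne_1$. Griffiths' inequality bounds $G(n,K)$ by $m_R(K)^2$ with $R=\lfloor n/3\rfloor$. By Lemma A.1, $Q\le1+o(1)$ uniformly.

*Condition (R4).* On $I_n$ we have $\kappa\ge c/n$, so Lemma A.1 applies.

*Honeycomb lattice.* Summing out one sublattice gives the triangular environment at the coupling $\tilde K$ with $e^{4\tilde K}=2\cosh2K-1$ [21]. As a function of $K$, $\mu$ is still analytic with positive derivative. The argument above applies unchanged.

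*Noise.* The noise (3) multiplies $m_R$ by $\lambda$ and $G_R$ by $\lambda^2$. It leaves $Q$ and $K_n$ unchanged, so (R3) and (R4) persist. The proof of (R2) applies with exponent $1/8+u$. Finally, $m_n$ acquires the factor $\lambda_0n^{-u}(nt_n)^u$, which gives (R1) with $\beta=1/8+u$. All bounds are uniform in $u\in[0,1/2]$. ∎

## Appendix B. Computational Methods

### B.1. Exploration: Proof of Proposition 1

The total number of probes is bounded by a polynomial in $k$. By Hoeffding's inequality, conditionally on the past, each empirical mean deviates from its expectation by more than $\zeta$ with probability at most $2e^{-2k}\le2\varepsilon^2$. For small $\varepsilon$, no such deviation occurs with probability at least $1-\varepsilon$. We work on this event.

For $K\in I_n$, the error in (R4) is at most $n^Ce^{-ck^2}\le\zeta$. Hence
$$\big|2\hat m^2-\hat G-m^2(2-Q)\big|\le10\zeta .$$
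Conditions (R1) and (R2), with the restrictions on $\beta$ and $\nu$, give $m^2\ge cn^{-d}$ and $t_n\ge cn^{-d}$. Also $e^{-\sqrt n}\le e^{-2k}\le\delta$. By (R3), there is a constant $C_1$ such that a probe in $I_n$ answers cold if $K\ge K_n+C_1\delta t_n$ and hot if $K\le K_n-C_1\delta t_n$.

The first probe is therefore cold. Every cold probe in $I_n$ lies above $K_n-C_1\delta t_n$, and the step $n^{-d}/k$ is $o(t_n)$. So the scan stays in $I_n$ until it meets a hot answer.

After bisection, the left endpoint is below $K_n+C_1\delta t_n$ and the right endpoint is above $K_n-C_1\delta t_n$. They are at most $\zeta\le C\delta t_n$ apart, which proves the first bound. The second follows from (R2) and $|\hat m_n-m(\hat K_n)|\le2\zeta\le C\delta m_n$. ∎

### B.2. Stable Extrapolation

**Lemma B.1.** *If $y_n$ has analytic corrections, so does $y_{2n}$. So does any function of finitely many such sequences that is real-analytic near their joint limit.*

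*Proof.* For the first claim use $Y_k(h/2)$. For the second, compose the function with the approximants. For large $k$ their values lie in a fixed complex neighbourhood of the limit on which the function is holomorphic and Lipschitz. ∎

The next lemma uses a classical sampling argument for polynomials [25]; see [26] for related extrapolation results.

**Lemma B.2.** *Let $y_n\to y$ have analytic corrections, let $k$ be large, and let $N=8k^2$. Suppose $|\hat y_n-y_n|\le\delta'$ for $N\le n\le N^2$. Then the polynomial $q$ of step 5 satisfies*
$$|q(1/n)-y_n|\le C(\delta'+e^{-2k})\qquad\text{for every }n\ge N .$$
*The same bound holds for $|q(0)-y|$.*

*Proof.* Let $P$ have degree at most $k$, and let $\|P\|$ be its maximum modulus on $[0,1/N]$. Markov's inequality gives
$$\|P'\|\le2k^2N\|P\|=\tfrac14N^2\|P\|.$$
Every point of $[0,1/N]$ is within $N^{-2}$ of a node $1/n$ with $N\le n\le N^2$. Therefore
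$$\|P\|\le\tfrac43\max_{N\le n\le N^2}|P(1/n)| .\tag{B.1}$$

Let $P_k$ be the real part of the Taylor polynomial of $Y_k$ of degree $k$. Since $1/N$ is one eighth of the radius of the disc, Cauchy's estimate bounds the Taylor remainder on $[0,1/N]$ by $C8^{-k}\le Ce^{-2k}$. Thus $|P_k(1/n)-y_n|\le Ce^{-2k}$ for all $n\ge N$.

By optimality, $q$ fits the data at least as well as $P_k$. So $|q-P_k|\le2(\delta'+Ce^{-2k})$ at the nodes. Applying (B.1) to $q-P_k$ proves the first claim, and $n\to\infty$ gives the second. ∎

### B.3. Proof of Theorem 2

Let $x_n$ and $y_n$ be the expressions (1) with exact data. Put $A_n=n^{1/\nu}t_n$, $B_n=n^{\beta/\nu}m_n$ and $\theta=2^{-1/\nu}$. Then
$$x_n=\frac1\nu+\log_2\frac{A_n-\theta A_{2n}}{A_{2n}-\theta A_{4n}},\qquad y_n=\frac\beta\nu+\log_2\frac{B_n}{B_{2n}} .$$
By (R1) and Lemma B.1, both sequences have analytic corrections, with limits $1/\nu$ and $\beta/\nu$.

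Work on the event of Proposition 1. Since $K_n-K_{2n}\asymp t_n$, the errors of $\hat x_n$ and $\hat y_n$ are at most $C\delta$. Lemma B.2 then bounds the errors of $\hat\nu$, $\hat\beta$ and $\hat\gamma$ by $C\delta$.

For the critical coupling, telescoping gives
$$K_c=K_N-(K_N-K_{2N})\sum_{j\ge0}\ \prod_{0\le i<j}2^{-x_{2^iN}} .$$
By Lemma B.2, $|p(2^{-i}/N)-x_{2^iN}|\le C\delta$ for every $i\ge0$. For small $\varepsilon$, both numbers exceed $1/(2\nu)$. The $j$-th product therefore differs from its counterpart in (2) by at most $Cj\delta\,2^{-j/(2\nu)}$. The terms with $j>k^2$ sum to at most $C2^{-k^2/(2\nu)}\le\delta$. Hence $|\hat K_c-K_c|\le C\delta$, and the same holds for $\hat T_c$.

All four errors are at most $C\varepsilon/k$, which is below $\varepsilon$ for small $\varepsilon$.

The largest box has $R=4N^2k^2=256k^6$. Each probe uses at most $k^C\varepsilon^{-2}$ configurations, and there are at most $k^C$ probes. This gives the cost. ∎

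### B.4. Proof of Theorem 5

Compare $u=1/4$ with $u'=1/4+3\varepsilon$. At any $K$, the two flip probabilities $\pi_1,\pi_2$ lie in $[1/4,1/2]$. Since $t^{1/4}|\log t|\le4/e$ on $(0,1]$, they differ by at most $3\varepsilon/e$. The relative entropy of one flip is thus at most
$$\frac{(\pi_1-\pi_2)^2}{\pi_2(1-\pi_2)}\le\frac{48}{e^2}\,\varepsilon^2<7\varepsilon^2 .$$

The underlying Ising configuration has the same law in both environments. By data processing and the chain rule, an adaptive experiment of cost at most $B$ has relative entropy at most $7B\varepsilon^2$.

The two values of $\beta$ differ by $3\varepsilon$, so a successful agent separates the experiments by total variation at least $1/2$. Pinsker's inequality gives $7B\varepsilon^2\ge1/2$. ∎

## Appendix C. Implementation Details

Merging the fixed spins into one vertex turns each Ising box into a zero-field model on a planar graph. Such a model can be sampled exactly through its dimer representation, in a number of arithmetic operations polynomial in the number of sites [27]. This sampler belongs to the environment, and the agent sees only its output. Since $R=O(k^6)$, one configuration takes $k^{O(1)}$ operations.

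The data $\hat x_n$ and $\hat y_n$ may be rounded to accuracy $\delta$ without changing the proof. Step 5 then consists of two rational linear programs of size polynomial in $k$, and (2) has $k^2+1$ terms. The total work is therefore $\varepsilon^{-2}k^{O(1)}$. With Theorems 2 and 3, this proves Theorem 4. ∎
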